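# Diamond-free fragments of intuitionistic modal logics: axiomatisation, classification and non-finite axiomatisability

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an explicit axiomatisation of the ◇-free fragment of Fischer Servi's logic IK. We prove that this fragment has no finite axiomatisation, and none with a bounded number of variables. We determine the ◇-free fragments of all eighteen logics generated by the axioms studied by de Groot, Shillito and Clouston. There are exactly nine fragments, and exactly five of them are finitely axiomatisable. We also axiomatise the ◇-free fragments of all fifteen logics of the intuitionistic modal cube, and show that exactly seven are finitely axiomatisable.

## 1. Introduction

Logics are closed under modus ponens, necessitation and substitution, and $L\oplus\Gamma$ is the least logic containing $L$ and $\Gamma$. A *□-formula* is a formula without $\Diamond$, and $L_\Box$ is the set of □-formulas in $L$.

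The logic $\mathsf{iK}$, called $\mathsf{CK}_\Box$ in [1], is intuitionistic logic with $\Box(p\to q)\to(\Box p\to\Box q)$ in the ◇-free language. Its extensions in that language are *□-logics*. An *axiomatisation* of a □-logic $\Lambda$ is a set $\Gamma$ of □-formulas with $\Lambda=\mathsf{iK}\oplus\Gamma$. No further inference rules are allowed.

The logic $\mathsf{CK}$ adds $\Diamond$ and the axiom $\mathsf K_\Diamond$: $\Box(p\to q)\to(\Diamond p\to\Diamond q)$. The further axioms studied in [1] are

$$
\begin{array}{ll}
\mathsf N:\ \Diamond\bot\to\bot, & \mathsf I:\ (\Diamond p\to\Box q)\to\Box(p\to q),\\
\mathsf N':\ \Diamond\bot\to\Box\bot, & \mathsf W:\ \Box(p\vee q)\to((\Diamond p\to\Box q)\to\Box q),\\
\mathsf C:\ \Diamond(p\vee q)\to\Diamond p\vee\Diamond q.
\end{array}
$$

In [1], $\mathsf N'$ is called $\mathsf N_{\Diamond\Box}$ and $\mathsf W$ is called $\mathsf{wCD}$. Over $\mathsf{CK}$, $\mathsf N$ implies $\mathsf N'$ and $\mathsf I$ implies $\mathsf W$, so there are eighteen combinations. They include $\mathsf{IK}=\mathsf{CK}\oplus\mathsf N\oplus\mathsf C\oplus\mathsf I$ and $\mathsf{FIK}=\mathsf{CK}\oplus\mathsf N\oplus\mathsf C\oplus\mathsf W$ [7].

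### Previous results

Grefe [3] showed that $\mathsf{IK}_\Box\neq\mathsf{iK}$ and, as reported in [1], found an infinite chain of □-logics between them. Extending work of Das and Marin [2], de Groot, Shillito and Clouston proved the following.

**Conservativity theorem [1].** *For $\mathrm{Ax}\subseteq\{\mathsf N,\mathsf C,\mathsf I\}$, we have $(\mathsf{CK}\oplus\mathrm{Ax})_\Box=\mathsf{iK}$ if and only if $\{\mathsf N,\mathsf I\}\not\subseteq\mathrm{Ax}$.*

Ten of the eighteen logics are contained in $\mathsf{CK}\oplus\mathsf C\oplus\mathsf I$ or in $\mathsf{CK}\oplus\mathsf N\oplus\mathsf C$, so their fragment is $\mathsf{iK}$. The remaining eight are

$$\mathsf{CK}\oplus\nu\oplus\iota\quad\text{and}\quad \mathsf{CK}\oplus\nu\oplus\mathsf C\oplus\iota,\qquad \nu\in\{\mathsf N',\mathsf N\},\ \iota\in\{\mathsf W,\mathsf I\}.\tag{1}$$

Some separations between ◇-free fragments appear in [1, 4]. Das and Marin state that $(\mathsf{CK}\oplus\mathsf N\oplus\mathsf I)_\Box$ is finitely axiomatisable (see [4, §5]).

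The three open questions of [1] concern $(\nu,\iota)=(\mathsf N,\mathsf I)$, $(\mathsf N',\mathsf I)$ and $(\mathsf N,\mathsf W)$. They ask whether adding $\mathsf C$ changes the fragment, and whether the fragments are finitely axiomatisable. The non-finite axiomatisability of $\mathsf{IK}_\Box$ has circulated as folklore without a proof. The question is raised again in [5], and is Problem 5.23 of Sato's 2026 survey [4].

### New results

For a set $P$ of pairs of □-formulas, let $P^*$ be the least set containing $P$ such that

- if $(a,d),(a',d')\in P^*$, then $(a\vee a',\,d\vee d')\in P^*$;
- if $(a,d)\in P^*$ and $c$ is a □-formula, then $(c\to a,\ \Box c\to d)\in P^*$.

A pair $(a,d)$ should be read as "$\Diamond a$ implies $d$". Put $e_{\mathsf N}=\bot$, $e_{\mathsf N'}=\Box\bot$ and $P_\nu=\{(\bot,e_\nu)\}$. With $r$ ranging over □-formulas, define the schemes

$$\mathsf I[a,d]:\ (d\to\Box r)\to\Box(a\to r),\qquad \mathsf W[a,d]:\ \Box(a\vee r)\to((d\to\Box r)\to\Box r).$$

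**Theorem 1 (axiomatisation).** *For $\nu$ and $\iota$ as in (1),*

$$(\mathsf{CK}\oplus\nu\oplus\iota)_\Box=\mathsf{iK}\oplus\iota[\neg q,\ \Box q\to e_\nu],$$
$$(\mathsf{CK}\oplus\nu\oplus\mathsf C\oplus\iota)_\Box=\mathsf{iK}\oplus\{\iota[a,d]:(a,d)\in P_\nu^*\}.$$

In particular, $\mathsf{IK}_\Box$ is axiomatised by the formulas

$$\big(A(\Box q_1,\dots,\Box q_n)\to\Box r\big)\to\Box\big(A(q_1,\dots,q_n)\to r\big),\qquad A::=\bot\mid A\vee A\mid q_j\to A.$$

The *intuitionistic modal cube* is obtained by adding to $\mathsf{IK}$ combinations of the following axioms [6]:

$$
\begin{array}{ll}
\mathsf D:\ \Diamond\top, & \mathsf T:\ (\Box p\to p)\wedge(p\to\Diamond p),\\
\mathsf B:\ (p\to\Box\Diamond p)\wedge(\Diamond\Box p\to p), & \mathsf 4:\ (\Box p\to\Box\Box p)\wedge(\Diamond\Diamond p\to\Diamond p),\\
\mathsf 5:\ (\Diamond p\to\Box\Diamond p)\wedge(\Diamond\Box p\to\Box p).
\end{array}
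$$

Names list the added axioms, with $\mathsf{IS4}=\mathsf{IK}\oplus\mathsf T\oplus\mathsf 4$ and $\mathsf{IS5}=\mathsf{IS4}\oplus\mathsf B$. Put $L_0=\mathsf{IK}\oplus\Box\Box\bot$, $L_1=\mathsf{IS4}$ and $L_2=\mathsf{ID5}$.

**Theorem 2 (non-finite axiomatisability).** *Let $\Lambda$ be a □-logic such that, for some $i\in\{0,1,2\}$,*
$$(\mathsf{CK}\oplus\mathsf N'\oplus\mathsf C\oplus\mathsf W)_\Box\subseteq\Lambda\subseteq(L_i)_\Box .$$

*(a) There is no $k$ such that $\Lambda$ has an axiomatisation by formulas with at most $k$ variables each.*

*(b) The class of frames validating $\Lambda$ is not definable by any set of first-order sentences.*

This applies to the fragments of all four logics in (1) that contain $\mathsf C$, including $\mathsf{IK}_\Box$ and $\mathsf{FIK}_\Box$.

**Theorem 3 (classification).** *The fragments of the eight logics in (1) properly extend $\mathsf{iK}$. Inclusion between them is exactly the product order given by $\mathsf N'<\mathsf N$, $\mathsf W<\mathsf I$ and "without $\mathsf C$" $<$ "with $\mathsf C$". Hence the eighteen logics have exactly nine fragments. Moreover, there are continuum many □-logics between $(\mathsf{CK}\oplus\mathsf N\oplus\mathsf I)_\Box$ and $\mathsf{IK}_\Box$.*

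So the three questions of [1] have the same answer: the two fragments differ, the one without $\mathsf C$ is finitely axiomatisable, and the one with $\mathsf C$ is not.

**Theorem 4 (the cube).** *The fragments of*
$$\mathsf{IK},\ \mathsf{ID},\ \mathsf{IT},\ \mathsf{IK4},\ \mathsf{ID4},\ \mathsf{IS4},\ \mathsf{IK5},\ \mathsf{ID5}$$
*have no axiomatisation with a bounded number of variables. The fragments of*
$$\mathsf{IKB},\ \mathsf{IDB},\ \mathsf{ITB},\ \mathsf{IKB4},\ \mathsf{IS5},\ \mathsf{IK45},\ \mathsf{ID45}$$
*are finitely axiomatisable.*

Section 6 gives explicit axioms in all fifteen cases.

No novelty is claimed for the finite axiomatisability of $(\mathsf{CK}\oplus\mathsf N\oplus\mathsf I)_\Box$, or for the case of $\mathsf{IS5}$ (cf. [9]). The symmetric cases are related to Pacheco's theorem $\mathsf{CKB}=\mathsf{IKB}$ [8]. The method of Theorem 2(a), using frames that valuations of few variables cannot distinguish from frames of the logic, goes back to Maksimova, Skvortsov and Shehtman [10]. The Löwenheim–Skolem argument for Theorem 2(b) follows van Benthem's treatment of the McKinsey axiom [11].

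## 2. Preliminaries

We write $S;S'$ for relational composition (first $S$, then $S'$), $S[A]$ for the image of $A$, and ${\uparrow}x=\{y:x\le y\}$.

A *frame* $(U,\le,S)$ is a poset with a binary relation. It may have one designated *fallible* point $\infty$, which is maximal and satisfies $S[\infty]=\{\infty\}$. Frames have no fallible point unless one is mentioned.

Variables denote upsets, which contain $\infty$ if it is present. The formula $\bot$ holds exactly at the fallible point, if any. The other intuitionistic clauses are as usual, and

- $x\Vdash\Box\varphi$ iff $\varphi$ holds throughout $S[{\uparrow}x]$;
- $x\Vdash\Diamond\varphi$ iff every $x'\ge x$ has an $S$-successor satisfying $\varphi$.

The relation $S$ is *forward confluent* if $xSy$ and $x\le x'$ imply $x'Sy'$ for some $y'\ge y$. It is *backward confluent* if $xSy\le y'$ implies $x'Sy'$ for some $x'\ge x$. It is *confluent* if both conditions hold. A union of confluent relations is confluent.

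We use the following standard soundness facts [1, 6, 7].

- The formulas valid on a frame form a logic containing $\mathsf{CK}$.
- If $S$ is forward confluent, then $\Diamond\varphi$ holds at $x$ iff $\varphi$ holds at some $S$-successor of $x$, and $\mathsf C$ and $\mathsf W$ are valid. If $S$ is confluent, $\mathsf I$ is also valid.
- $\mathsf N$ is valid if $xS\infty$ implies $x=\infty$, and $\mathsf N'$ is valid if $xS\infty$ implies $x\Vdash\Box\bot$. Both are valid when there is no fallible point.
- On a confluent frame without a fallible point, $\mathsf D,\mathsf T,\mathsf B,\mathsf 4,\mathsf 5$ are valid if $S$ is, respectively, serial, reflexive, symmetric, transitive, Euclidean.

Fix a □-logic $\Lambda$. A *theory* is a set of □-formulas containing $\Lambda$ and closed under modus ponens. It is *prime* if it contains a disjunct of each disjunction it contains. The inconsistent theory, written $\infty$, counts as prime. We say that $\Gamma$ *proves* $\varphi$ if $\varphi$ lies in the least theory containing $\Gamma$.

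A set $\Delta$ is *directed* if any two of its members imply, in $\Lambda$, a common member of $\Delta$. We repeatedly use the usual **prime extension lemma**: if $\Delta$ is directed and $\Gamma$ proves no member of $\Delta$, then some prime theory contains $\Gamma$ and is disjoint from $\Delta$. This theory is consistent if $\Delta\ne\emptyset$.

For a theory $x$, the set $x^\Box=\{c:\Box c\in x\}$ is a theory. For prime theories, write $xRy$ if $x^\Box\subseteq y$.

**Lemma 5.** *Let $U$ be the set of all prime theories, with $\infty$ fallible, or the set of all consistent prime theories. Let $(U,\subseteq,S)$ be a frame with $S\subseteq R$ such that*

$$xRy\ \text{ implies }\ x'Sy'\ \text{ for some }x'\supseteq x\text{ and }y'\subseteq y.\tag{2}$$

*Make each variable true at the theories containing it. Then a □-formula holds at $x$ iff it belongs to $x$. Consequently, if the frame validates $L$, then $L_\Box\subseteq\Lambda$. If (2) always holds with $y'=y$, then $S$ is backward confluent.*

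*Proof.* Use induction on formulas; the propositional cases are standard. If $\Box\varphi\in x\subseteq x'$ and $x'Sy$, then $\varphi\in y$. If $\Box\varphi\notin x$, prime extension gives $y$ with $xRy$ and $\varphi\notin y$. Then (2) gives a member of $S[{\uparrow}x]$ that omits $\varphi$.

Every □-formula outside $\Lambda$ is omitted by a consistent prime theory, which gives the second claim. Finally, $xSy\subseteq y'$ implies $xRy'$, which gives the last claim. ∎

## 3. Proof of Theorem 1

**Lemma 6.** *Let $L\supseteq\mathsf{CK}\oplus\mathsf C$. If $\Diamond a\to d\in L$ for all $(a,d)\in P$, then the same holds for all $(a,d)\in P^*$.*

*Proof.* The disjunction step uses $\mathsf C$. The implication step uses

$$\Diamond(c\to a)\to(\Box c\to\Diamond a).\tag{3}$$

This is a theorem of $\mathsf{CK}$, by $\Box c\to\Box((c\to a)\to a)$ and $\mathsf K_\Diamond$. ∎

A logic containing $\iota$ and $\Diamond a\to d$ contains $\iota[a,d]$. So Lemma 6 gives "$\supseteq$" in the second equation of Theorem 1. For the first equation, (3) and $\nu$ give $\Diamond\neg q\to(\Box q\to e_\nu)$ without using $\mathsf C$. It remains to prove the inclusions "$\subseteq$".

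### Without C

Translate formulas by recursively replacing $\Diamond\varphi$ with $\Box\neg\varphi\to e_\nu$. This fixes □-formulas and preserves modus ponens and necessitation.

Translated instances of $\mathsf K_\Diamond$ lie in $\mathsf{iK}$, because $\Box(\varphi\to\psi)$ implies $\Box\neg\psi\to\Box\neg\varphi$. The translation of $\nu$ lies in $\mathsf{iK}$, because $\Box\neg\bot$ does. Translated instances of $\iota$ follow from $\iota[\neg q,\Box q\to e_\nu]$ by substituting $\neg\varphi$ for $q$ and using $\varphi\to\neg\neg\varphi$. This proves the first equation.

### With C

Fix a □-logic $\Lambda$ and a set $P$ of pairs, and work with all prime theories. A relation $Z$ *respects* $(a,d)$ if $xZy$ and $a\in y$ imply $d\in x$. Define

$$xSy\iff xRy\ \text{ and, for all }(a,d)\in P^*,\ a\in y\text{ implies }d\in x.\tag{4}$$

Then $S[\infty]=\{\infty\}$, so we obtain a frame.

**Lemma 7.**

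*(a) $S$ is forward confluent.*

*(b) $S$ contains every forward confluent $Z\subseteq R$ that respects all pairs in $P$.*

*(c) If $\Lambda$ contains $\mathsf I[a,d]$ for all $(a,d)\in P^*$, then (2) holds with $y'=y$.*

*(d) If $\Lambda$ contains $\mathsf W[a,d]$ for all $(a,d)\in P^*$, then (2) holds.*

*(e) If $\Lambda$ contains $\Box a\to d$ for all $(a,d)\in P^*$, then $S$ is serial.*

*Proof.* For a prime theory $x$, put
$$J_x=\{a:(a,d)\in P^*\text{ for some }d\notin x\}.$$
By primeness, $J_x$ is closed under disjunction, hence directed. We have $xSy$ iff $x^\Box\subseteq y$ and $y\cap J_x=\emptyset$.

(a) Let $xSy$ and $x\subseteq x'$. Suppose $y\cup x'^{\Box}$ proves $a$, where $(a,d)\in P^*$ and $d\notin x'$. Then $c\to a\in y$ for some $c$ with $\Box c\in x'$. Since $xSy$, we get $\Box c\to d\in x\subseteq x'$. So $d\in x'$, a contradiction. Prime extension therefore gives $y'\supseteq y\cup x'^{\Box}$ disjoint from $J_{x'}$, and $x'Sy'$.

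(b) We show by induction that $Z$ respects every pair in $P^*$. The disjunction step follows from primeness. Suppose $Z$ respects $(a,d)$, and that $xZy$, $c\to a\in y$ and $\Box c\to d\notin x$. Choose a prime $x'\supseteq x$ containing $\Box c$ but not $d$. Forward confluence gives $y'\supseteq y$ with $x'Zy'$. Then $c\in y'$, so $a\in y'$, so $d\in x'$, a contradiction.

(c) Let $xRy$, and put
$$\Gamma=x\cup\{d:(a,d)\in P^*\text{ for some }a\in y\},\qquad \Delta=\{\Box r:r\notin y\}.$$
The set $\Delta$ is directed. Any prime $x'\supseteq\Gamma$ disjoint from $\Delta$ satisfies $x'Sy$. If there is no such $x'$, then

$$d_1\to(d_2\to\cdots\to(d_n\to\Box r))\in x\tag{5}$$

for some $r\notin y$ and pairs $(a_j,d_j)\in P^*$ with $a_j\in y$. Applying $\mathsf I[a_n,d_n],\dots,\mathsf I[a_1,d_1]$ in turn gives
$$\Box\big(a_1\to(a_2\to\cdots\to(a_n\to r))\big)\in x.$$
Hence $r\in y$, a contradiction.

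(d) The intersection of a nonempty chain of prime theories is prime. By Zorn's lemma we may therefore shrink $y$ so that it is minimal among the prime theories containing $x^\Box$. As in (c), it suffices to refute (5).

For each $j$ there is $r_j\notin y$ with $\Box(a_j\vee r_j)\in x$. Otherwise $x^\Box$ would have a prime extension disjoint from the nonempty directed set $\{a_j\vee r':r'\notin y\}$. That extension would be contained in $y$ and omit $a_j$, contradicting minimality.

Replace $r$ by $r\vee r_1\vee\dots\vee r_n$. Then $r\notin y$ and (5) still hold, and $\Box(a_j\vee r)\in x$ for every $j$. By $\mathsf W[a_j,d_j]$, each formula $(d_j\to\Box r)\to\Box r$ lies in $x$. These formulas remove $d_n,\dots,d_1$ from (5) in turn. So $\Box r\in x$ and $r\in y$, a contradiction.

(e) By hypothesis the theory $x^\Box$ is disjoint from $J_x$. Apply prime extension. ∎

Now take $P=P_\nu$, and let $\Lambda$ be the right-hand side of the second equation of Theorem 1. By Lemma 7(c) or (d), Lemma 5 applies.

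The frame is forward confluent, and it is confluent if $\iota=\mathsf I$. So it validates $\mathsf C$ and $\iota$. If $xS\infty$, then $e_\nu\in x$, because $(\bot,e_\nu)\in P$. So the frame validates $\nu$. Lemma 5 now gives $(\mathsf{CK}\oplus\nu\oplus\mathsf C\oplus\iota)_\Box\subseteq\Lambda$. ∎

## 4. Proof of Theorem 2

For $n\geq 2$, put

$$a_n=q\to\bigvee_{j=1}^n\neg p_j,\qquad d_n=\Box q\to\bigvee_{j=1}^n(\Box p_j\to\Box\bot),$$
$$\alpha_n=\Box(a_n\vee q)\to((d_n\to\Box q)\to\Box q).$$

We have $(a_n,d_n)\in P_{\mathsf N'}^*$, and $\alpha_n$ is an instance of $\mathsf W[a_n,d_n]$. So every $\Lambda$ in Theorem 2 contains every $\alpha_n$.

### 4.1 A family of frames

For a nonempty set $V$, let $Y_V=V\sqcup\{*\}$ be the poset in which $V$ is an antichain and $*$ is the least element. Let $X$ be a poset. Let $\rho$ assign an upset $\rho(x)\subseteq Y_V$ to each $x\in X$, so that $x\le x'$ implies $\rho(x')\subseteq\rho(x)$. We also regard $\rho$ as a relation from $X$ to $Y_V$.

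On the disjoint union of posets $U_V=X\sqcup Y_V\sqcup\{o\}$, define

$$E_0^V=\emptyset,\qquad E_1^V=\text{the identity},\qquad E_2^V=(X\times\{o\})\cup(Y_V\cup\{o\})^2 .$$

Let
$$F^i(X,\rho)=(U_V,\le,R_i),\qquad R_i=\rho\cup({\le};E_i^V).$$
For $i=0,1,2$, the relation ${\le};E_i^V$ equals $\emptyset$, $\le$ and $E_2^V$ respectively. It follows that ${\le};R_i;{\le}=R_i$. So $\Box\varphi$ holds at $w$ iff $\varphi$ holds throughout $R_i[w]$.

**Lemma 8.** *Let $V=V_1\sqcup\dots\sqcup V_n$, and suppose $X_*=\{x\in X:*\in\rho(x)\}$ is nonempty. Suppose that for each $x\in X_*$ there is $t\ge x$ with $t\notin X_*$ such that, for each $j$, some $z\ge t$ satisfies $\emptyset\ne\rho(z)\subseteq V\setminus V_j$. Then $F^i(X,\rho)$ refutes $\alpha_n$.*

*Proof.* Make $q$ false exactly at $*$, and make $p_j$ false exactly on $\{*\}\cup V_j$. Points of $V_j$ satisfy $\neg p_j$, so $*\Vdash a_n$. Hence $a_n\vee q$ holds everywhere.

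All these variables hold outside $Y_V$, and $R_i[x]\cap Y_V=\rho(x)$ for $x\in X$. Thus a point $x\in X$ satisfies $\Box q$ iff $x\notin X_*$.

For $x\in X_*$, the given point $t$ satisfies $\Box q$ and refutes every $\Box p_j\to\Box\bot$. So $x\nVdash d_n$. Therefore $d_n\to\Box q$ holds throughout $X$, and $\alpha_n$ fails at every point of $X_*$. ∎

A *colouring* is a surjection $\kappa:V\to K$ with $K$ finite. Extend it to $Y_V\to Y_K$ by $\kappa(*)=*$. Call $\kappa$ *good* if there is a confluent relation $S_0\subseteq X\times Y_K$ such that

$$S_0[{\uparrow}x]=\kappa[\rho(x)]\quad\text{for all }x\in X.\tag{6}$$

**Lemma 9.** *Let $\varphi\in(L_i)_\Box$ have at most $k$ variables. If every colouring with at most $2^k$ colours is good, then $F^i(X,\rho)$ validates $\varphi$.*

*Proof.* Fix a valuation. Colour each $v\in V$ by the set of variables of $\varphi$ true at $v$. Let $S_0$ witness that this colouring $\kappa:V\to K$ is good, and put
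$$G=(U_K,\le,S),\qquad S=S_0\cup E_i^K.$$
Each $E_i^K$ is confluent, so $S$ is confluent. Moreover, $G$ validates $L_i$:

- If $i=0$, all successors lie in the upset $Y_K$, whose points have no successors. So $\Box\Box\bot$ is valid.
- If $i=1$, then $S$ is reflexive. It is transitive because $S_0;S_0=\emptyset$.
- If $i=2$, then $S$ is serial. It is Euclidean because all successors lie in $Y_K\cup\{o\}$, on which $S$ is total.

Let $f:U_V\to U_K$ be $\kappa$ on $Y_V$ and the identity elsewhere. By (6) and the definition of $E_i$, every $w\in U_V$ satisfies

$$f[{\uparrow}w]={\uparrow}f(w),\qquad f[R_i[w]]=S[{\uparrow}f(w)].$$

Declare a variable of $\varphi$ true at $f(w)$ iff it is true at $w$. This is well defined by the choice of $\kappa$, and it gives upsets by the first equation. By induction using both equations, $w$ and $f(w)$ satisfy the same □-formulas in these variables. Since $G$ validates $\varphi$, every $w$ satisfies $\varphi$. ∎

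### 4.2 Proof of part (a)

Let $m\ge2$ and $V=\{1,\dots,m\}$. Let $X=\{s,t,z_1,\dots,z_m\}$, where $s<t<z_j$ for all $j$ and the $z_j$ are pairwise incomparable. Put

$$\rho(s)=Y_V,\qquad\rho(t)=V,\qquad\rho(z_j)=V\setminus\{j\}.$$

Write $F_m^i=F^i(X,\rho)$. By Lemma 8 with $V_j=\{j\}$, the frame $F_m^i$ refutes $\alpha_m$.

We claim that every non-injective colouring $\kappa:V\to K$ is good. Choose a colour $h$ with at least two preimages, and put

$$S_0[s]=\{*\},\qquad S_0[t]=\{h\},\qquad S_0[z_j]=\kappa[V\setminus\{j\}].$$

The colour $h$ belongs to every $S_0[z_j]$. Since $*\le h$, this gives forward confluence.

Every colour belongs to some $S_0[z_j]$, because $m\geq2$. This gives backward confluence at $(s,*)$, which is the only pair in $S_0$ whose second component is not maximal. It also gives $S_0[{\uparrow}t]=K$ and $S_0[{\uparrow}s]=Y_K$. Equation (6) at $z_j$ holds by definition. This proves the claim.

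Now suppose $\Lambda=\mathsf{iK}\oplus\Gamma$, where each member of $\Gamma$ has at most $k$ variables. Take $m>2^k$. Every colouring with at most $2^k$ colours is non-injective, and $\Gamma\subseteq(L_i)_\Box$. By Lemma 9, $F_m^i$ validates $\Gamma$, hence $\Lambda$. But $F_m^i$ refutes $\alpha_m\in\Lambda$, a contradiction. ∎

### 4.3 Proof of part (b)

Let $V=\mathbb N$. Let $X$ consist of points $s_H,t_H$ for each infinite $H\subseteq\mathbb N$, and maximal points $z_v$ for $v\in\mathbb N$. Apart from reflexivity, the order consists of

- $s_H\le s_{H'}$, $s_H\le t_{H'}$ and $t_H\le t_{H'}$, for $H'\subseteq H$;
- $s_H\le z_v$ for all $v$, and $t_H\le z_v$ for $v\in H$.

Put $\rho(s_H)=Y_V$, $\rho(t_H)=H$ and $\rho(z_v)=\{v\}$. Let $F=F^i(X,\rho)$.

We claim that every colouring $\kappa:V\to K$ is good. Put $S_0[z_v]=\{\kappa(v)\}$. If $\kappa$ is constant on $H$ with value $h$, put $S_0[s_H]=\{*\}$ and $S_0[t_H]=\{h\}$. Otherwise give $s_H$ and $t_H$ no successors.

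If $H$ has constant colour $h$, then every point above $s_H$ has a successor, and every point above $t_H$ has the successor $h$. So $S_0$ is forward confluent. It is backward confluent because all the $z_v$ lie above every $s_H$.

Equation (6) is immediate at $z_v$ and at $t_H$. It holds at $s_H$ because $H$ has an infinite subset of constant colour. This proves the claim. By Lemma 9, $F$ validates $(L_i)_\Box$, hence $\Lambda$.

Expand $F$ by the function that sends $s_H$ to $t_H$ and fixes all other points. By the Löwenheim–Skolem theorem, there is a countable elementary substructure containing $Y_V$, $o$, $s_{\mathbb N}$ and every $z_v$. Its underlying frame is $F'=F^i(X',\rho|_{X'})$ for a countable $X'\subseteq X$, and $s_H\in X'$ implies $t_H\in X'$.

Enumerate the sets $H$ with $s_H\in X'$. From each in turn choose two numbers not chosen before. Let $V_1$ consist of the first number of each pair, and let $V_2=\mathbb N\setminus V_1$. Every enumerated $H$ meets both $V_1$ and $V_2$. By Lemma 8, with $t=t_H$ for $x=s_H$, the frame $F'$ refutes $\alpha_2\in\Lambda$.

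So $F$ and $F'$ are elementarily equivalent, and only $F$ validates $\Lambda$. Both frames satisfy ${\le};R_i;{\le}=R_i$, so the conclusion also holds if frames are required to satisfy this condition. ∎

## 5. Proof of Theorem 3

**Lemma 10.** *For every $n\ge2$, the frame $F_n^0$ validates $(\mathsf{CK}\oplus\mathsf N\oplus\mathsf I)_\Box$.*

*Proof.* By Theorem 1 it suffices to check $(\neg\Box q\to\Box r)\to\Box(\neg q\to r)$. Points outside $X$ have no successors, so let $x\in X$ satisfy the antecedent. Since $\rho(x)$ is an upset, it suffices to show that each $y\in\rho(x)$ with $y\Vdash\neg q$ satisfies $r$.

If $y=*$, then $x=s$ and $q$ fails throughout $Y_V$. All values of $\rho$ are nonempty, so $s\Vdash\neg\Box q$. Hence $s\Vdash\Box r$.

If $y\in V$, choose $z_l\ge x$ with $y\in\rho(z_l)$. Since $z_l$ is maximal, $z_l\Vdash\neg\Box q$. Hence $z_l\Vdash\Box r$. In both cases $y\Vdash r$. ∎

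The inclusions given by the product order are immediate. To exclude all other inclusions, it suffices to treat each coordinate separately. We show that the least fragment with the strong value in that coordinate is not contained in the greatest fragment with the weak value.

**The coordinate C.** By Lemma 10 and §4.2, $\alpha_2$ lies in $\mathsf{CK}\oplus\mathsf N'\oplus\mathsf C\oplus\mathsf W$ but not in $\mathsf{CK}\oplus\mathsf N\oplus\mathsf I$.

**The coordinate $\nu$.** Taking $q=r=\bot$ in Theorem 1 shows that $\mathsf{CK}\oplus\mathsf N\oplus\mathsf W$ proves $(\neg\Box\bot\to\Box\bot)\to\Box\bot$. Consider the four-point frame from [1] with $x<x'$, $y<\infty$ and $S=\{(x,y),(x',\infty),(\infty,\infty)\}$. It is confluent and validates $\mathsf N'$, so it validates $\mathsf{CK}\oplus\mathsf N'\oplus\mathsf C\oplus\mathsf I$. The formula fails at $x$, because $\Box\bot$ holds at $x'$ but not at $x$.

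**The coordinate $\iota$.** Taking $r=\bot$ in Theorem 1 shows that $\mathsf{CK}\oplus\mathsf N'\oplus\mathsf I$ proves $((\Box q\to\Box\bot)\to\Box\bot)\to\Box\neg\neg q$. Consider the five-point frame with $x<x'$, $y<y_1$, $y<y_2$ and $S=\{(x,y),(x',y_1)\}$. It is forward confluent, so it validates $\mathsf{FIK}$. Make $q$ true only at $y_1$. Then $\Box q\to\Box\bot$ fails at $x$ and $x'$, and $y\nVdash\neg\neg q$. So the formula fails at $x$.

**The least of the eight fragments is not $\mathsf{iK}$.** Take $x<x'$, two further points $u,v$ incomparable with all others, and $S=\{(x,u),(x',v)\}$. Make $q$ true only at $v$. Then $x$ satisfies $\Box(\neg q\vee q)$ but not $\Box q$, and $\Box q\to\Box\bot$ fails at $x$ and $x'$. So $\mathsf W[\neg q,\Box q\to\Box\bot]$, with $r=q$, fails at $x$.

**Continuum many intermediate logics.** For $m\ge2$, put $Q=q_1\vee\dots\vee q_m$ and

$$\theta_m=\Box Q\to\bigvee_j\neg\Box\neg q_j,\qquad\gamma_m=(\theta_m\to\Box Q)\to\Box Q,$$
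$$\beta_m=\Big(\Box\bigwedge_{j<l}\neg(q_j\wedge q_l)\Big)\to\Big(\gamma_m\vee\bigvee_j\Box\neg q_j\Big).$$

In $\mathsf{IK}$, the formula $\Diamond\top\wedge\Box Q$ implies $\Diamond Q$, hence $\bigvee_j\Diamond q_j$, hence $\bigvee_j\neg\Box\neg q_j$. So $\Diamond\top\to\theta_m\in\mathsf{IK}$. Also $\mathsf I$ gives $(\Diamond\top\to\Box Q)\to\Box Q$. Therefore $\gamma_m,\beta_m\in\mathsf{IK}_\Box$.

We claim that $F_n^0$ refutes $\beta_m$ iff $n=m$. If $n=m$, make $q_j$ true exactly at $j\in V$. Then $\theta_m$ fails at $s$ and $t$, and $s$ is the only point refuting $\Box Q$. So $\gamma_m$ fails at $s$. The antecedent of $\beta_m$ holds at $s$ and every $\Box\neg q_j$ fails there, so $\beta_m$ fails at $s$.

Conversely, suppose a point $w$ of $F_n^0$ satisfies the antecedent of $\beta_m$ and refutes its consequent. Some $w'\ge w$ satisfies $\theta_m\to\Box Q$ and refutes $\Box Q$. In particular, $w'\in X$.

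Each $z_l$ satisfies $\theta_m$, since it is maximal and has a successor. So every $z_l\ge w'$ satisfies $\Box Q$, and hence $w'\in\{s,t\}$. As $\rho(t)=\bigcup_l\rho(z_l)$, we get $t\Vdash\Box Q$. Thus $w=w'=s$.

Now $s\nVdash\theta_m$, and only $t$ can witness this. So for each $j$, some $z_l$ satisfies $\Box\neg q_j$. Hence $q_j$ holds at no more than one point of $V$. It holds at exactly one, because $s\nVdash\Box\neg q_j$. By $t\Vdash\Box Q$ and the antecedent of $\beta_m$, these $m$ singletons partition $V$. So $n=m$, proving the claim.

By the claim and Lemma 10, the logics
$$(\mathsf{CK}\oplus\mathsf N\oplus\mathsf I)_\Box\oplus\{\beta_m:m\in M\},\qquad M\subseteq\{2,3,\dots\},$$
are pairwise distinct. All are contained in $\mathsf{IK}_\Box$. ∎

In particular, the formula $\gamma_2$, namely
$$\Big(\big(\Box(p\vee q)\to\neg\Box\neg p\vee\neg\Box\neg q\big)\to\Box(p\vee q)\Big)\to\Box(p\vee q),$$
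is a theorem of $\mathsf{IK}$ but not of $\mathsf{CK}\oplus\mathsf N\oplus\mathsf I$.

## 6. Proof of Theorem 4

### 6.1 The eight cases without a finite axiomatisation

Each logic $L$ in the first list of Theorem 4 contains $\mathsf{IK}$ and is contained in $\mathsf{IS4}$ or $\mathsf{ID5}$. So Theorem 2 applies to $L_\Box$.

We also give explicit axioms. For $\mathsf{IK5}$ and $\mathsf{ID5}$, let
$$P=\{(\bot,\bot)\}\cup\{(\Box c,\Box^nc):n\ge1,\ c\text{ a □-formula}\}.$$
In the other six cases, let $P=\{(\bot,\bot)\}$.

**Proposition 11.** *$L_\Box$ is axiomatised by the schemes $\mathsf I[a,d]$ for $(a,d)\in P^*$, together with the following, according to the defining axioms of $L$:*

- *for $\mathsf D$, all formulas $\Box a\to d$ with $(a,d)\in P^*$;*
- *for $\mathsf T$, the formula $\Box p\to p$;*
- *for $\mathsf 4$, the formula $\Box p\to\Box\Box p$.*

*Proof.* Axiom $\mathsf 5$ gives $\Diamond\Box c\to\Box c$ and $\Diamond\Box c\to\Box\Diamond\Box c$. By induction it gives $\Diamond\Box c\to\Box^nc$ for all $n\geq1$. Axiom $\mathsf D$ gives $\Box a\to\Diamond a$. So all the listed formulas lie in $L$, by Lemma 6.

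For the converse, let $\Lambda$ be the □-logic they axiomatise, and define $S$ by (4). By Lemmas 5 and 7, $S$ is confluent and satisfies (2) with $y'=y$. Also, if $xSy$, then $x=\infty$ iff $y=\infty$.

- For $\mathsf D$, the relation $S$ is serial by Lemma 7(e).
- For $\mathsf T$, the identity is forward confluent, lies in $R$ and respects $(\bot,\bot)$. So $S$ is reflexive by Lemma 7(b).
- For $\mathsf 4$, the same argument applies to $S;S$. So $S$ is transitive.
- For $\mathsf 5$, let $Z=S^{-1};S$. It is forward confluent because $S$ is confluent, and it respects $(\bot,\bot)$. Suppose $xSy$ and $xSz$. If $\Box c\in y$, then $\Box c\in x$, so $c\in z$. Thus $Z\subseteq R$. If $\Box c\in z$, then $\Box^{n+1}c\in x$, so $\Box^nc\in y$. Thus $Z$ respects all pairs in $P$. By Lemma 7(b), $Z\subseteq S$, so $S$ is Euclidean.

Deleting $\infty$ preserves all these properties, since $S$ does not link $\infty$ to any other point. The resulting frame validates $L$, and Lemma 5 gives $L_\Box\subseteq\Lambda$. ∎

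In the rest of this section, all prime theories are consistent.

### 6.2 The five symmetric cases

**Proposition 12.** *$\mathsf{IKB}_\Box$ is axiomatised by*
$$(p\to\Box q)\to\Box(\Box p\to q).\tag{7}$$
*For $\mathsf{IDB}$ add $\Box\Box p\to p$. For $\mathsf{ITB}$ add $\Box p\to p$. For $\mathsf{IKB4}$ add $\Box p\to\Box\Box p$. For $\mathsf{IS5}$ add both of the last two formulas.*

*Proof.* Formula (7) follows from $\Diamond\Box p\to p$ and $\mathsf I$. In $\mathsf{IDB}$, $\Box\Box p$ implies $\Diamond\Box p$, hence $p$. So the axioms are sound.

For completeness, let $\Lambda$ be the proposed □-logic, and put $S=R\cap R^{-1}$. Let $xRy$. Suppose $x\cup y^\Box$ proves $\Box r$ for some $r\notin y$. Then $c\to\Box r\in x$ for some $c$ with $\Box c\in y$. By (7), $\Box c\to r\in y$, a contradiction.

Prime extension therefore gives $x'\supseteq x\cup y^\Box$ disjoint from $\{\Box r:r\notin y\}$, and $x'Sy$. So (2) holds with $y'=y$, and $S$ is backward confluent. Being symmetric, $S$ is confluent.

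The axiom $\Box p\to p$ makes $R$, and hence $S$, reflexive. The axiom $\Box p\to\Box\Box p$ makes both transitive.

With $\Box\Box p\to p$, the theory $x^\Box$ is disjoint from the nonempty directed set $\{\Box r:r\notin x\}$. Prime extension gives $y$ with $yRx$. By the above, $y'Sx$ for some $y'\supseteq y$, and so $xSy'$. Hence $S$ is serial.

In each case Lemma 5 completes the proof. ∎

### 6.3 The two remaining cases

Put $\delta=\neg\Box\bot\wedge\big(\Box(\Box p\vee\Box q)\to\Box p\vee\Box q\big)$.

**Proposition 13.** *$\mathsf{IK45}_\Box$ is axiomatised by*
$$\Box p\to\Box\Box p,\qquad\Box(\Box p\to p),\qquad(\Box p\to\Box q)\to\Box(\Box p\to\Box q),\qquad(\delta\to\Box r)\to\Box r.$$
*Adding $\delta$ gives $\mathsf{ID45}_\Box$.*

*Proof.* *Soundness.* The second axiom follows from $\Diamond\Box p\to\Box p$ by $\mathsf I$. For the third, $\Box p\to\Box q$ implies $\Diamond\Box p\to\Box\Box q$ by $\mathsf 5$ and $\mathsf 4$, and then $\mathsf I$ applies.

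Next, $\Diamond\top$ implies $\neg\Box\bot$. Together with $\Box(\Box p\vee\Box q)$ it implies $\Diamond\Box p\vee\Diamond\Box q$, hence $\Box p\vee\Box q$. So $\Diamond\top\to\delta\in\mathsf{IK45}$. This gives the fourth axiom by $\mathsf I$, and it gives $\delta\in\mathsf{ID45}$.

*Completeness.* Let $\Lambda$ be the proposed □-logic. The first three axioms give
$$\Box\Box c\leftrightarrow\Box c,\qquad(\Box b\to\Box c)\leftrightarrow\Box(\Box b\to\Box c).\tag{8}$$

Call a prime theory *full* if it contains every substitution instance of $\delta$. If $xRy$, then $y$ contains every formula $\Box c\to c$. Hence every prime $y'\supseteq y$ is full and satisfies $y'Ry'$.

If $x$ is full, the set $\Delta_x=\{\Box c:\Box c\notin x\}$ contains $\Box\bot$. It is also directed: two members $\Box b,\Box c$ both imply $\Box(\Box b\vee\Box c)$, which lies outside $x$ by fullness and primeness.

Define
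$$xSy\iff x\text{ is full},\ xRy,\text{ and }x^\Box=y^\Box.$$
If $xSy$, then $y$ is full and $S[y]=S[x]$. So $S$ is transitive and Euclidean.

To prove (2) with $y'=y$, let $xRy$. Let $\Gamma$ consist of $x$, all formulas $\Box b$ in $y$, and all instances of $\delta$. Suppose $\Gamma$ proves some $\Box c\in\Delta_y$. Since $\Box$ commutes with conjunction, (8) gives
$$\delta_1\to\big(\cdots\to(\delta_n\to\Box(\Box b\to\Box c))\big)\in x$$
for some $\Box b\in y$ and instances $\delta_j$ of $\delta$. The fourth axiom removes $\delta_n,\dots,\delta_1$ in turn. So $\Box b\to\Box c\in y$, a contradiction.

Prime extension therefore gives a full $x'\supseteq x$ with $x'^{\Box}=y^\Box$. Since $yRy$, we have $x'Sy$. In particular, $S$ is backward confluent.

For forward confluence, let $xSy$ and $x\subseteq x'$. Then $x'$ is full. Suppose $y\cup\{\Box b:\Box b\in x'\}$ proves some $\Box c\in\Delta_{x'}$. Then $\Box b\to\Box c\in y$ for some $\Box b\in x'$. By (8) and $x^\Box=y^\Box$, this implication lies in $x\subseteq x'$, a contradiction. Prime extension gives $y'\supseteq y$ with $y'^{\Box}=x'^{\Box}$. Since $y'Ry'$, we have $x'Sy'$.

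Finally, suppose $\delta\in\Lambda$. Then every $x$ is full, and $x^\Box$ is disjoint from $\Delta_x$ by (8). Take a prime $y\supseteq x^\Box$ disjoint from $\Delta_x$. Then $y^\Box\subseteq x^\Box$, and the reverse inclusion follows from the first axiom. So $xSy$, and $S$ is serial.

In both cases Lemma 5 completes the proof. ∎

This proves Theorem 4.
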